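# Vertex normal surfaces: counterexamples to the conjectured worst case, and new bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burton, Paixão and Spreer conjectured that a closed one-vertex triangulation with $n$ tetrahedra has at most $2^n$ vertex normal surfaces, and that the maximum over all closed triangulations is $\Theta(17^{n/4})$. We disprove both conjectures by exponential factors, using triangulations of the 3-sphere. We also improve their lower bounds for bounded triangulations and for vertex normal discs, and we improve the best known upper bounds in all four settings. No proof relies on a computer.

## 1. Introduction

A *triangulation* is a collection of $n$ tetrahedra, some or all of whose faces are glued affinely in pairs to form a connected compact 3-manifold. Let $\sigma(\mathcal T)$ be the number of vertex normal surfaces of $\mathcal T$ in standard coordinates. This is the output size of the enumeration step in many 3-manifold algorithms.

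The table gives the base of the exponential in the best previous bounds on the worst case, and in ours. I know of no later improvement of the cited bounds.

| Setting | Previous lower | **New lower** | **New upper** | Previous upper |
|---|---|---|---|---|
| Closed, one vertex | $2$ [3] | **2.080** | **3.945** | $4.852$ [2] |
| Closed | $17^{1/4}\approx2.03$ [1] | **2.154** | **6.3** | $14.556$ [2] |
| Bounded | $2.3715$ [3] | **2.749** | **16.17** | $\approx29.03$ [1] |
| Bounded, discs only | $2$ [3] | **2.502** | **16.17** | $\approx29.03$ [1] |

**Theorem A.** For every $n\ge15$ there are

1. a one-vertex triangulation of $S^3$ with $n$ tetrahedra and $\sigma\ge 9^{(n-15)/3}$;
2. a triangulation of $S^3$ with $n$ tetrahedra and $\sigma\ge10^{(n-15)/3}$.

Burton, Paixão and Spreer verified by exhaustive census that the one-vertex maximum is exactly $2^n$ for $n\le10$. Their Conjecture 9 asserts this for all $n$. Their Conjecture 7 asserts, for $\sigma$, the growth rates $\Theta(2^n)$ and $\Theta(17^{n/4})$. Theorem A refutes all three assertions.

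**Theorem B.** There are bounded triangulations with $n$ tetrahedra and $\Omega(6982^{4n/35})$ vertex normal surfaces, where $6982^{4/35}>2.749$. There are bounded triangulations with $n$ tetrahedra and $\Omega(2.502^n)$ vertex normal discs.

These rates also exceed the worst-case rates $2.73^n$ and $2.45^n$ estimated from the experiments in [3].

**Theorem C.** We have $\sigma=O(3.945^n)$ for closed one-vertex triangulations, $\sigma=O(6.3^n)$ for closed triangulations, and $\sigma=O(16.17^n)$ for all triangulations.

The idea of multiplying independent choices in small blocks comes from [1, 3], as do the folded tetrahedra, the twisted gluing and the two-tetrahedron pillow used below. The closed examples in those papers give every block three *equal* arc numbers. Our new idea is to spend a constant number of tetrahedra forcing three *unequal* arc numbers, for which a block can have more extreme solutions.

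Theorem C follows Burton's strategy [2] of applying the upper bound theorem to each maximal admissible face. The new ingredient is that many of the triangle inequalities $t\ge0$ are redundant on such a face.

We do not address the conjectures in [3] on the size of coordinates.

## 2. Rigid solutions and blocks

A tetrahedron with vertices $i,j,k,l$ has four triangle coordinates $t_i$ and three quadrilateral coordinates $q_{ij}=q_{kl}$, where $q_{ij}$ separates the edge $ij$ from the edge $kl$. The *arc numbers* of its face $ijk$ are
$$(t_i+q_{il},\ t_j+q_{jl},\ t_k+q_{kl}).$$

A *solution* is a real vector whose arc numbers agree across all gluings. It is *admissible* if it is non-negative and has at most one non-zero quadrilateral coordinate in each tetrahedron. The solutions without quadrilaterals are the linear combinations of vertex links.

A non-zero admissible solution $\mathbf x$ is *rigid* if every solution supported in $\operatorname{supp}\mathbf x$ is a multiple of $\mathbf x$. Equivalently, $\mathbf x$ spans an extreme ray of the cone of non-negative solutions. The vertex normal surfaces are the primitive integer vectors on these rays.

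A *block* is a bounded triangulation with a distinguished boundary face, its *input*. A *filling* of a triple $h$ is an admissible solution $\mathbf f$ on the block with input arc numbers $h$, such that no other solution with input $h$ is supported in $\operatorname{supp}\mathbf f$. By linearity, a solution supported in $\operatorname{supp}\mathbf f$ with input $ch$ must then be $c\mathbf f$.

**Lemma 1.** Let $\mathbf x$ be rigid. Glue a block along its input to a boundary face on which $\mathbf x$ has arc numbers $h$. Then distinct fillings of $h$ extend $\mathbf x$ to non-proportional rigid solutions.

*Proof.* A solution supported in the support of $(\mathbf x,\mathbf f)$ restricts to some $c\mathbf x$ on the old triangulation, and hence to $c\mathbf f$ on the block. Distinct extensions agree on the old triangulation, so they are not proportional. ∎

## 3. Closed triangulations

### 3.1 Three pillows

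A *snapped* tetrahedron has its face $012$ glued to its face $013$. In all gluings, vertices correspond in the order written. Let $W$ be a tetrahedron, and let $S,S_1,S_2$ be snapped tetrahedra.

- The **small pillow** has gluings $W(023)\to S(023)$ and $W(123)\to S(123)$.
- The **straight pillow** has gluings $W(023)\to S_1(023)$, $W(123)\to S_2(123)$ and $S_1(123)\to S_2(023)$.
- The **twisted pillow** has gluings $W(023)\to S_1(023)$, $W(123)\to S_2(123)$ and $S_1(123)\to S_2(230)$.

Each pillow has two boundary faces, the input $W(012)$ and the output $W(013)$. To *insert* a pillow at a face with ordered corners, unglue that face and glue its two sides to the input and the output.

**Lemma 2.** Inserting a pillow into a triangulation of $S^3$ gives a triangulation of $S^3$. The straight pillow adds one vertex, and the other two add none.

*Proof.* Orient the snapped tetrahedra by their labels and $W$ oppositely. The gluings involving $W$ are even permutations and all others are odd, so the pillow is oriented. Its input and output have opposite induced orientations. Thus the new complex is orientable, and in particular no edge is identified with itself in reverse.

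In each pillow we have $W(02)=W(03)$ and $W(12)=W(13)$. The three edges of the input remain distinct, as do its three vertices. Insertion therefore neither splits nor merges old edges or vertices.

The new edges are $W(23)$, the edge $01$ of each snapped tetrahedron and, in the straight pillow only, the edge $S_1(12)$. The only new vertex is $S_1(1)$ in the straight pillow. Hence the Euler characteristic $V-E+n$ remains zero. It equals the sum of the genera of the vertex links, so the new complex is a closed 3-manifold.

The new 2-skeleton contains a copy of the old one. In the straight case, add $S_1(12)$ to a maximal tree. The face $W(023)$ expresses the generator $W(23)$ of the fundamental group in terms of old edges. The face $012$ of each snapped tetrahedron then expresses its edge $01$ in terms of edges already treated. So the new fundamental group is a quotient of the old one and is trivial. By the Poincaré conjecture, proved by Perelman, the manifold is $S^3$. ∎

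In pillows we use only quadrilaterals of type $q_{01}$, and we write coordinates as $(t_0,t_1,t_2,t_3\mid q_{01})$. For input $(\alpha,\beta,\gamma)$, the general solution of the matching equations is
$$
\begin{aligned}
W&:\ (\alpha,\ \beta,\ \gamma-x,\ \gamma-x\mid x),\\
S&:\ (\alpha+x-y,\ \beta+x-y,\ \gamma-x,\ \gamma-x\mid y),\\
S_1&:\ (\alpha+x-y_1,\ m-y_1,\ \gamma-x,\ \gamma-x\mid y_1),\\
S_2&:\ (m-y_2,\ \beta+x-y_2,\ \gamma-x,\ \gamma-x\mid y_2).
\end{aligned}\tag{1}
$$
Indeed, snapping forces $t_2=t_3$, and the gluings to $W$ determine the remaining entries apart from $m$. The straight gluing leaves $m$ free. The twisted gluing forces $m=\gamma-x$.

The output arc numbers always equal the input arc numbers. So a solution of this form restricts to a solution of the triangulation before insertion, and Lemma 1 holds for insertion with the same proof.

**Lemma 3.** The triple $(1,5,7)$ has at least nine fillings in the twisted pillow and at least ten in the straight pillow.

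*Proof.* Non-negativity in (1) means
$$0\le x\le7,\qquad 0\le y_1\le\min(1+x,m),\qquad 0\le y_2\le\min(5+x,m).$$
A point is a filling when the inequalities that are tight there determine it.

In the twisted pillow $m=7-x$, and the following nine points qualify.

| $x$ | $y_1$ | $y_2$ | What determines $x$ |
|---|---|---|---|
| $0$ | $0$ or $1$ | $0$ or $5$ | $x=0$ |
| $1$ | $0$ or $2$ | $6$ | $y_2=5+x=7-x$ |
| $3$ | $4$ | $0$ or $4$ | $y_1=1+x=7-x$ |
| $7$ | $0$ | $0$ | $x=7$ |

In the straight pillow take $x\in\{0,7\}$, and put $u=1+x$ and $v=5+x$. Let $(m,y_1,y_2)$ be one of
$$(0,0,0),\quad(u,u,0),\quad(u,u,u),\quad(v,0,v),\quad(v,u,v).$$
Here $m$ is determined by $0=y_1=m$, by $u=y_1=m$, or by $v=y_2=m$.

In all nineteen cases each $y_i$ is at an end of its range, so it too is determined. ∎

### 3.2 Forcing the triple $(1,5,7)$

**Lemma 4.** There is a one-vertex triangulation of $S^3$ with 11 tetrahedra that has a rigid solution with arc numbers $(1,5,7)$ on some face.

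*Proof.* Start with the one-tetrahedron, one-vertex 3-sphere $\mathcal A_1$ of [3], whose gluings are $012\to013$ and $123\to230$. Take twice its vertex link.

By (1), the *inner face* $S(012)$ of a small pillow has arc numbers
$$(\alpha+x-y,\ \beta+x-y,\ \gamma-x+y).$$
Insert five small pillows. The first goes at any face, and each later one goes at the inner face of its predecessor. Order the corners and extend the solution as follows.

| Pillow | Input | $(x,y)$ | Inner face | Vanishing coordinates used below |
|---|---|---|---|---|
| 1 | $(2,2,2)$ | $(2,0)$ | $(4,4,0)$ | $\gamma-x,\ y$ |
| 2 | $(0,4,4)$ | $(4,0)$ | $(4,8,0)$ | $\gamma-x,\ y$ |
| 3 | $(0,4,8)$ | $(1,0)$ | $(1,5,7)$ | $y$ |
| 4 | $(1,7,5)$ | $(0,1)$ | $(0,6,6)$ | $x,\ \alpha+x-y$ |
| 5 | $(6,6,0)$ | $(0,6)$ | $(0,0,6)$ | $x,\ \alpha+x-y,\ \beta+x-y$ |

This gives an admissible solution $\mathbf x$. By Lemma 2, the triangulation is a one-vertex 3-sphere.

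Consider any solution supported in $\operatorname{supp}\mathbf x$. Removing the pillows in reverse order, we see that it restricts to a multiple of the vertex link of $\mathcal A_1$. Subtract a multiple of $\mathbf x$ to make this restriction zero.

The last column shows that the resulting solution vanishes on pillows 1 and 2. On pillow 3 it has $(x,y)=(s,0)$ for some $s$, so the inner face is $(s,s,-s)$. Pillow 4 then has input $(s,-s,s)$, parameters $(0,s)$ and inner face $(0,-2s,2s)$. Pillow 5 forces its first two inputs to be equal, so $-2s=2s$. Thus $s=0$ and the solution vanishes everywhere. Hence $\mathbf x$ is rigid. ∎

*Proof of Theorem A.* Write $n=11+2j+3k$ with $j\in\{0,1,2\}$, so that $k\ge(n-15)/3$. At the face given by Lemma 4, insert $j$ small pillows, filled with $x=y=0$, and $k$ twisted pillows. This is possible because each insertion leaves a face with arc numbers $(1,5,7)$.

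Lemmas 1–3 give a one-vertex 3-sphere with $\sigma\ge9^k$. Using straight pillows in place of twisted ones gives a 3-sphere with $\sigma\ge10^k$. ∎

For example, $j=0$ and $k=65$ give a one-vertex 3-sphere with $206$ tetrahedra and $\sigma\ge9^{65}>2^{206}$.

## 4. Bounded triangulations

The *corner graph* of a collection of glued tetrahedra has a node for each of the $4n$ tetrahedron corners. Each face gluing contributes three edges, joining corresponding corners.

Suppose this graph is a forest. Then each vertex link consists of triangles glued in a tree pattern, so it is a disc. No edge has a closed cycle of face gluings around it, so no edge is identified with itself in reverse. The complex is therefore a bounded 3-manifold with one vertex for each tree. All triangulations in this section have this property.

### 4.1 Building pieces

**Leaves.** A *leaf* is a block consisting of one tetrahedron with no gluings. An input with $j$ non-zero entries has $j+1$ fillings. One extends every arc by a triangle. Each of the others uses quadrilaterals instead at exactly one of the $j$ corners. The triangle at the new vertex is not used.

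**The solid torus $L$.** Let $L$ be the tetrahedron with the gluing $012\to123$. This is the one-tetrahedron layered solid torus [4], and its corner graph is a path. Its matching equations are
$$t_1=t_2,\qquad t_0=t_3=t_1+q_{01}-q_{03}.$$
We use four solutions.

| Solution | Coordinates equal to $1$ (all others $0$) | Arc numbers on $L(031)$ |
|---|---|---|
| $\lambda$ | $t_0,t_1,t_2,t_3$ | $(1,1,1)$ |
| $\mu$ | $t_0,t_3,q_{01}$ | $(1,2,0)$ |
| $\nu$ | $q_{02}$ | $(1,0,0)$ |
| $\varepsilon$ | $t_1,t_2,q_{03}$ | $(0,0,2)$ |

The other boundary face, $L(302)$, has the same arc numbers. All four solutions are rigid. The solutions supported in the support of $\lambda+\mu$ are spanned by $\lambda$ and $\mu$, and likewise for $\lambda+\nu$. The surfaces $\lambda$ and $\mu$ are discs: they are chains of four and three normal discs respectively.

**Cores.** Suppose a tetrahedron $Z$, with labels $\{i,j,k,l\}=\{0,1,2,3\}$, has boundary faces opposite $i$ and $j$. Add a *handle* of three tetrahedra $Z_1,Z_2,Z_3$ by label-preserving gluings. Glue $Z$ to $Z_1$, $Z_1$ to $Z_2$, $Z_2$ to $Z_3$, and $Z_3$ to $Z$, along the faces opposite $i$, $k$, $l$ and $j$ respectively.

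For each label, the four corners with that label are joined in a path. So a corner forest remains a forest with the same number of trees. The number of boundary faces rises by four, and we can repeat the operation on $Z_2$. After $g\ge1$ handles we obtain two triangulations, each with $3g+1$ tetrahedra.

- Starting from an unglued tetrahedron we get $K_g$. It has $4g+4$ boundary faces and four vertices, one for each label. Every face has three different labels, and every triple of labels occurs on a boundary face.
- Starting from $L$ we get $K'_g$. It has $4g+2$ boundary faces and one vertex.

**The block $P$.** Glue tetrahedra $X=ABCD$ and $Y=ABDE$ along $ABD$, and glue $Y(ADE)\to L(031)$. The input is $ABC$. There are five other boundary faces, which we call *free*: $ACD$, $BCD$, $ABE$, $BDE$ and $L(302)$.

The corner graph of $P$ is a forest in which the three input corners lie in different trees. The same is true of a leaf. So attaching either block to any boundary face preserves the forest property.

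### 4.2 Counting fillings

**Lemma 5.** Let $P^+$ be the eight-tetrahedron block obtained by attaching a leaf to each free face of $P$. Every input $\alpha>\beta>\gamma>0$ has at least $6982$ fillings in $P^+$.

*Proof.* We list fillings of $P$. Each is weighted by the product, over the free faces, of one plus the number of non-zero arc numbers on that face. This weight counts its extensions to the leaves.

The arc numbers in $Y$ are
$$
\begin{aligned}
ABD&:(t_A+q_{AE},\,t_B+q_{BE},\,t_D+q_{DE}),& ADE&:(t_A+q_{DE},\,t_D+q_{AE},\,t_E+q_{BE}),\\
ABE&:(t_A+q_{BE},\,t_B+q_{AE},\,t_E+q_{DE}),& BDE&:(t_B+q_{DE},\,t_D+q_{BE},\,t_E+q_{AE}).
\end{aligned}
$$
Write $(u,v,w)$ for the arc numbers on $ABD$.

Table 1 lists solutions on $Y\cup L$. All parameters appearing in a row are positive, with $u>v>w$ in group I and $u>v$ in group II. The three weight factors belong to $L(302)$, $ABE$ and $BDE$, in that order.

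**Table 1.**

| Row | Group | In $L$ | $(t_A,t_B,t_D,t_E)$ in $Y$ | Quadrilateral | Weight |
|---|---|---|---|---|---|
| 1 | I | $w\lambda+(u-w)\nu$ | $(u,v,w,w)$ | none | $4\cdot4\cdot4$ |
| 2 | I | $w\lambda+(u-w)\nu$ | $(u,v-w,w,0)$ | $q_{BE}=w$ | $4\cdot3\cdot3$ |
| 3 | I | $\frac{u+w}2\lambda$ | $(\frac{u+w}2,v,w,\frac{u+w}2)$ | $q_{AE}=\frac{u-w}2$ | $4\cdot4\cdot4$ |
| 4 | I | $\frac{u+w}3\mu$ | $(\frac{u+w}3,v,w,0)$ | $q_{AE}=\frac{2u-w}3$ | $3\cdot3\cdot4$ |
| 5 | I | $(u+w)\nu$ | $(u,v,0,0)$ | $q_{DE}=w$ | $2\cdot4\cdot2$ |
| 6 | II | $u\lambda$ | $(u,v,u,u)$ | none | $4\cdot4\cdot4$ |
| 7 | II | $u\lambda$ | $(u,0,u,u-v)$ | $q_{BE}=v$ | $4\cdot3\cdot3$ |
| 8 | II | $u\mu$ | $(u,v,2u,0)$ | none | $3\cdot3\cdot3$ |
| 9 | II | $v\lambda+(u-v)\nu$ | $(u,0,v,0)$ | $q_{BE}=v$ | $4\cdot2\cdot2$ |
| 10 | II | $v\lambda+(u-v)\mu$ | $(u,0,2u-v,0)$ | $q_{BE}=v$ | $4\cdot2\cdot2$ |
| 11 | III | $\frac u2\lambda$ | $(\frac u2,v,0,\frac u2)$ | $q_{AE}=\frac u2$ | $4\cdot4\cdot3$ |
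| 12 | III | $\frac u3\mu$ | $(\frac u3,v,0,0)$ | $q_{AE}=\frac{2u}3$ | $3\cdot3\cdot3$ |
| 13 | III | $u\nu$ | $(u,v,0,0)$ | none | $2\cdot3\cdot2$ |
| 14 | IV | $u\lambda$ | $(u,0,u,u)$ | none | $4\cdot3\cdot3$ |
| 15 | IV | $u\mu$ | $(u,0,2u,0)$ | none | $3\cdot2\cdot2$ |
| 16 | V | $\frac u2\lambda$ | $(\frac u2,0,0,\frac u2)$ | $q_{AE}=\frac u2$ | $4\cdot4\cdot2$ |
| 17 | V | $\frac u3\mu$ | $(\frac u3,0,0,0)$ | $q_{AE}=\frac{2u}3$ | $3\cdot3\cdot2$ |
| 18 | V | $u\nu$ | $(u,0,0,0)$ | none | $2\cdot2\cdot1$ |
| 19 | VI | $0$ | $(0,v,0,0)$ | none | $1\cdot2\cdot2$ |
| 20 | VI | $\frac v2\varepsilon$ | $(0,0,0,0)$ | $q_{BE}=v$ | $2\cdot2\cdot2$ |
| 21 | VII | $u\lambda$ | $(u,0,u,0)$ | $q_{BE}=u$ | $4\cdot2\cdot2$ |

With its parameters allowed to vary over the reals, each row is the *general* solution on its support. To check this, take the part in $L$ in the span of the displayed solutions and solve the three equations on $ADE$. For example, in row 4 we have $t_A=u-q_{AE}$ and $t_D=w$. The arc numbers on $ADE$ must be proportional to $(1,2,0)$, so $w+q_{AE}=2(u-q_{AE})$, which gives the stated values.

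The arc numbers in $X$ are
$$
\begin{aligned}
ABC&:(t_A+q_{AD},\,t_B+q_{BD},\,t_C+q_{CD}),& ABD&:(t_A+q_{BD},\,t_B+q_{AD},\,t_D+q_{CD}),\\
ACD&:(t_A+q_{CD},\,t_C+q_{AD},\,t_D+q_{BD}),& BCD&:(t_B+q_{CD},\,t_C+q_{BD},\,t_D+q_{AD}).
\end{aligned}
$$
Table 2 extends each group over $X$ with input $(\alpha,\beta,\gamma)$. Here $h=(\alpha+\beta)/2$, and the two weight factors belong to $ACD$ and $BCD$. The last column is the total weight of the group in Table 1.

**Table 2.**

| Row | Group | $(t_A,t_B,t_C,t_D)$ in $X$ | Quadrilateral | $(u,v,w)$ | Weight | Group total |
|---|---|---|---|---|---|---|
| a | I | $(\alpha,\beta,0,0)$ | $q_{CD}=\gamma$ | $(\alpha,\beta,\gamma)$ | $2\cdot2$ | 216 |
| b | II | $(\alpha,\beta,\gamma,w)$ | none | $(\alpha,\beta,w)$ | $4\cdot4$ | 159 |
| c | II | $(\alpha,\beta,0,w-\gamma)$ | $q_{CD}=\gamma$ | $(\alpha,\beta,w)$ | $3\cdot3$ | 159 |
| d | III | $(\alpha,\beta,\gamma,0)$ | none | $(\alpha,\beta,0)$ | $3\cdot3$ | 87 |
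| e | IV | $(\alpha,0,\gamma,w)$ | $q_{BD}=\beta$ | $(2h,0,w)$ | $4\cdot3$ | 48 |
| f | V | $(\alpha,0,\gamma,0)$ | $q_{BD}=\beta$ | $(2h,0,0)$ | $4\cdot2$ | 54 |
| g | VI | $(0,\beta,\gamma,0)$ | $q_{AD}=\alpha$ | $(0,2h,0)$ | $2\cdot4$ | 12 |
| h | VII | $(h,\beta,\gamma,h)$ | $q_{AD}=\alpha-h$ | $(h,h,h)$ | $4\cdot4$ | 16 |

In row c we have $w\in\{\alpha,2\alpha,\beta,2\alpha-\beta\}$, so $w>\gamma$. Thus all the listed solutions are admissible.

In rows a–g, the input and the support in $X$ determine the parameters of the corresponding group. In row h they give $u+v=\alpha+\beta$, while row 21 gives $u=v$. Table 1 then determines the solution on $Y\cup L$, including $w$, and this determines the rest of $X$. So every combination is a filling.

These fillings have distinct supports, and their total weight is
$$4\cdot216+(16+9)\cdot159+9\cdot87+12\cdot48+8\cdot54+8\cdot12+16\cdot16=6982.\qquad∎$$

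### 4.3 Proof of Theorem B

**All surfaces.** On $K_g$ take $2^i$ copies of the link of vertex $i$, for $i=0,1,2,3$. Every boundary face then has three distinct positive arc numbers. We attach a copy of $P^+$ to each boundary face, and use three of these copies to make the solution rigid.

Combining row a with row 8 gives a filling for any positive input with $\gamma=2\alpha$. Moreover, *every* solution on this support satisfies $\gamma=w=2\alpha$.

Choose three distinct boundary faces containing the label pairs $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$. On each, put $A$ at the smaller label of the pair and $C$ at the larger. Use the filling just described, extended by any fillings of the leaves. A solution on the resulting support restricts on $K_g$ to a combination of the four links, and the three blocks force the ratio $1:2:4:8$. So our solution is rigid.

Attach the other $4g+1$ blocks so that their inputs are in decreasing order. Lemmas 1 and 5 give
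$$\sigma\ge6982^{4g+1},\qquad n=3g+1+8(4g+4)=35g+33.$$

**Discs.** The vertex link of $K'_g$ is a rigid disc with arc numbers $(1,1,1)$ on every face. Attach $P$ to each boundary face. The combinations (b, 6), (b, 8) and (e, 14) need no inequalities among the inputs, so they are fillings of $(1,1,1)$.

Each of these three fillings can be built in the following order:

1. the normal discs of $X$ that meet the input;
2. the triangles of $Y$ at $A$ and $B$;
3. the copies of $\lambda$ or $\mu$, each of which has exactly one arc at corner $A$ of $ADE$;
4. the triangles of $Y$ at $D$ and $E$;
5. the triangles of $X$ at $D$.

Every piece is a disc attached along a single boundary arc, so the surface remains a disc. The same holds for the fillings of a leaf.

A *claw* is a leaf with three further leaves attached to its other faces. Fill the central leaf first and then the other three. If all three input arc numbers are non-zero, this gives
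$$3\cdot3\cdot3+3\,(4\cdot2\cdot2)=75$$
fillings. If exactly two are non-zero, it gives $3\,(3\cdot2\cdot2)=36$ fillings.

Attach a claw to each free face of each copy of $P$. In (b, 6), all five free faces have three non-zero arc numbers. In (b, 8) and (e, 14), two faces have three and the other three faces have two. So each of the resulting 23-tetrahedron blocks has at least
$$N=75^5+2\cdot75^2\cdot36^3=2\,897\,926\,875$$
fillings that keep the surface a disc.

The resulting vectors are rigid by Lemma 1. They are primitive because they have a coordinate equal to $1$. We obtain $N^{4g+2}$ vertex normal discs with $n=95g+47$ tetrahedra, and $N^{4/95}>2.502$.

In both constructions, intermediate values of $n$ are reached by attaching a bounded number of extra leaves. ∎

## 5. Upper bounds

A face of the cone of non-negative solutions is *admissible* if all its points are admissible. Every vertex normal surface spans an extreme ray of a maximal admissible face $F$. For such a face, let

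- $k$ be the number of tetrahedra in which $F$ uses a quadrilateral type;
- $z=n-k$ be the number of the other tetrahedra, which we call *empty*;
- $d\le k$ be the dimension of the projection of $F$ to the quadrilateral coordinates.

By maximality, $F$ consists of all non-negative solutions whose unused quadrilateral coordinates vanish. It therefore contains all $V$ vertex links and has dimension $d+V$. It also has a point at which all triangle coordinates and all used quadrilateral coordinates are positive.

We need two bounds on the number of maximal admissible faces.

**(F1)** We have $\sum_F3^{z}\le3^n$. Indeed, each of the $3^n$ choices of one quadrilateral type per tetrahedron defines an admissible face, and by maximality $3^z$ of the choices define $F$.

**(F2)** In a closed triangulation, at most $3^{n-d}$ maximal admissible faces have a given value of $d$. This is due to Burton [2, Lemmas 5.2 and 6.1], who states it in terms of the projective dimension $d-1$.

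We also use the following form of the upper bound theorem.

**Lemma 6.** Let $0<y\le1$, and let $\rho>1$ satisfy $\rho^2=\rho+y^2$. A pointed cone of dimension at most $D$ with at most $f$ facets has at most $2\rho^fy^{-D}$ extreme rays.

*Proof.* The bound is monotone in $D$ and $f$, so we may assume both are exact. The case $D\le2$ is trivial. Otherwise, apply McMullen's theorem [5] to a cross-section. The number of rays is at most $\binom{f-j}{j}+\binom{f-j-1}{j-1}$ if $D=2j+1$, and at most $2\binom{f-j-1}{j}$ if $D=2j+2$. Pascal's rule and induction on $f$ give $\binom{f-j}{j}y^{2j}\le\rho^f$, and the result follows. ∎

### 5.1 Redundant inequalities

Fix $F$, and view each corner as a triangle in a vertex link. If $F$ uses $q_{ij}=q_{kl}$ in a tetrahedron, call the edges $ij$ and $kl$ of that tetrahedron *slots*. The two corners at the ends of a slot are *partners*.

For a corner $i$ with partner $j$, *mark* the side lying in the face opposite $j$. The two unmarked sides then lie in the two faces containing the slot. Each face of a non-empty tetrahedron contains exactly one slot, and the corners with an unmarked side in that face are the ends of that slot. Corners of empty tetrahedra have no marked sides.

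The arc number along an unmarked side of a corner $c$ is $t_c$. Along a marked side it is $t_c+q$, where $q$ is the used quadrilateral coordinate.

Draw an arrow $c\to c'$ whenever an unmarked side of $c$ is glued to a side of $c'$. The matching equation is $t_c=t_{c'}$ or $t_c=t_{c'}+q$, so $q\ge0$ implies $t_c\ge t_{c'}$. A *basin* is a strongly connected component of this directed graph with no arrow leaving it. Let $m$ be the number of basins.

At every point of $F$, the coordinate $t$ is constant on each basin. Taking a point where all used quadrilaterals are positive, we see that:

$(\ast)$ Every arrow within a basin crosses a side that is unmarked for both corners.

Every corner has a directed path to a basin. Hence $F$ is defined within its span by just $k+m$ inequalities, one for each used quadrilateral type and one for each basin.

**Lemma 7.** We have $m\le4z+k+\frac32(d+1)$. If the triangulation is closed, then $m\le2z+k+\frac32(d+1)$.

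*Proof.* At most $4z$ basins contain a corner of an empty tetrahedron. In the closed case, $(\ast)$ pairs off the unmarked sides in each basin. Corners of empty tetrahedra have three unmarked sides, and all other corners have two. So each basin contains an even number of corners of empty tetrahedra, and at most $2z$ basins contain any.

Call the remaining basins *pure*. Call an edge of the triangulation *special* if every tetrahedron edge representing it is a slot, and let $\tau$ be the number of special edges. The corners around either end of a special edge form a pure basin. This accounts for at most $2\tau$ basins.

Let $R$ be any other pure basin. We claim that no corner of $R$ has its partner in a basin. Suppose one does, and cross a glued face containing the slot. The first corner stays in $R$, so we enter a non-empty tetrahedron. By $(\ast)$, both corners arrive through unmarked sides, so they are again partners. Continuing around the edge in both directions shows that it is special and that $R$ surrounds one of its ends. This is a contradiction.

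Next, $R$ has at least two corners. If it had only one, then by $(\ast)$ its two unmarked sides would either both lie in the boundary or be glued to each other. If both lie in the boundary, or if the gluing fixes the slot, then the slot is a special edge, which we have excluded. The only other gluing turns the corner into a Möbius band, which cannot lie in a sphere or a disc.

So each such basin uses at least two slots. No slot is used twice, and none of them belongs to a special edge. There are $2k$ slots in total, so there are at most $(2k-\tau)/2$ such basins. The number of pure basins is therefore at most $k+\frac32\tau$.

It remains to prove that $\tau\le d+1$. For a special edge $e$, define a vector $\xi_e$ by adding $1$ to $q_{ij}$ and subtracting $1$ from $t_i$ and $t_j$, once for each slot $ij$ representing $e$. Each such operation changes the arc numbers of a face $ijk$ by $(-1,-1,+1)$, and does not affect faces not containing $ij$. Hence $\xi_e$ is a solution, and it lies in the span of $F$.

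Suppose a non-trivial combination $\sum c_e\xi_e$ has no quadrilaterals, and put $c_e=0$ for non-special edges. The two slots of each non-empty tetrahedron then have opposite coefficients. Every face of such a tetrahedron contains a slot. So, starting from an edge with $c_e\ne0$, connectedness shows that every special edge has a non-zero coefficient.

The space of such combinations therefore has dimension at most one. The quadrilateral parts of the $\xi_e$ span a space of dimension at least $\tau-1$, and so $d\ge\tau-1$. ∎

For triangulations with many vertices we need one more estimate.

**Lemma 8.** With $y$ and $\rho$ as in Lemma 6, put $\theta=\rho y^{-1/3}$, and suppose that $1+y\le\theta^2$. Apart from vertex links, $F$ has at most $2\rho^k\theta^my^{-d}$ extreme rays.

*Proof.* Every vertex link contains a basin. Call a vertex *small* if its link contains at most two. Let $V_2$ be the number of vertices with exactly two basins. Let $V'$ be the number of vertices that are not small, and let $m'\ge3V'$ be their total number of basins.

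Forget the triangle coordinates at small vertices. The image $F'$ of $F$ is a pointed cone of dimension $d+V'$, defined in its span by $k+m'$ inequalities. Each point of $F'$ has a unique lift to $F$ whose least triangle coordinate at every small vertex is zero.

For a vertex $v$ with two basins, let $\ell_v$ be the difference of their triangle coordinates. Adding vertex links does not change $\ell_v$, so it is a linear function on $F'$. The lift is linear wherever the signs of all the $\ell_v$ are fixed.

Let $\mathbf x$ span an extreme ray of $F$ other than a vertex link. No positive multiple of a link can be subtracted from $\mathbf x$ within $F$, so $\mathbf x$ is the lift of its image $\mathbf x'$. Put
$$J=\{v:\ell_v(\mathbf x')=0\},\qquad F'_J=F'\cap\{\ell_v=0\text{ for all }v\in J\}.$$
The lift is linear near $\mathbf x'$ in $F'_J$. Hence $\mathbf x'$ spans an extreme ray of $F'_J$.

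Without changing $F'_J$, we may shrink $J$ so that its functionals are linearly independent on the span of $F'$. Then $\dim F'_J\le d+V'-|J|$. Summing Lemma 6 over all such $J$ bounds the number of rays by
$$2\rho^{k+m'}y^{-d-V'}(1+y)^{V_2}\le2\rho^k\theta^{m'+2V_2}y^{-d}\le2\rho^k\theta^my^{-d}.\qquad∎$$

### 5.2 Proof of Theorem C

**Closed, one vertex.** Here $\dim F=d+1$, and Lemma 7 gives $k+m\le2n+\frac32(d+1)$. By Lemma 6 and (F2),
$$\sigma=O\Big((3\rho^2)^n\sum_{d=0}^n\big(\rho^{3/2}/(3y)\big)^d\Big).$$
Take $y=0.41$, so that $\rho=1.14660\ldots$. Then $\rho^{3/2}/y<3$ and $3\rho^2<3.945$.

**Closed.** Take $y=0.71$, so that $\rho\approx1.36839$ and $\theta\approx1.53388$. Lemma 8 applies, and Lemma 7 gives $m\le n+z+\frac32(d+1)$. So, apart from vertex links, $F$ has
$$O\Big((\rho\theta)^n\,(\theta/\rho)^z\,(\theta^{3/2}/y)^d\Big)$$
extreme rays.

The last two bases are at least $1$, and their product is $\rho^{3/2}y^{-11/6}=2.9992\ldots<3$. So this bound is $O\big((\rho\theta)^n3^{\max(z,d)}\big)$. By (F1) and (F2), at most $3^{n-\max(z,d)}$ faces have given values of $z$ and $d$. There are at most $4n$ vertex links. Therefore
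$$\sigma=O\big(n^2(3\rho\theta)^n\big),\qquad 3\rho\theta<6.297.$$

**Arbitrary triangulations.** Take $y=1$, so that $\rho$ is the golden ratio $\varphi$. Since $d\le k$, Lemma 7 gives $k+m\le\frac72n+\frac12z+\frac32$. By Lemma 6 and (F1),
$$\sigma=O\Big(\varphi^{7n/2}\sum_F\varphi^{z/2}\Big)=O\big((3\varphi^{7/2})^n\big),\qquad 3\varphi^{7/2}<16.17.\qquad∎$$

## References

1. B. A. Burton, *The complexity of the normal surface solution space*, Proc. 26th Annual Symposium on Computational Geometry, ACM, 2010, 201–209. arXiv:0911.5498.
2. B. A. Burton, *Maximal admissible faces and asymptotic bounds for the normal surface solution space*, J. Combin. Theory Ser. A 118 (2011), 1410–1435. arXiv:1004.2605.
3. B. A. Burton, J. Paixão and J. Spreer, *Computational topology and normal surfaces: Theoretical and experimental complexity bounds*, Proc. ALENEX 2013. arXiv:1211.3234.
4. W. Jaco and J. H. Rubinstein, *0-efficient triangulations of 3-manifolds*, J. Differential Geom. 65 (2003), 61–168.
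5. P. McMullen, *The maximum numbers of faces of a convex polytope*, Mathematika 17 (1970), 179–184.
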